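\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{definition}[subsection]{Definition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\E{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\eps{\varepsilon}

\begin{document}

\title[Distance graphs of maximal chromatic number]{On integer distance graphs of maximal chromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D$ be a set of $n$ positive integers, and join two integers when their difference lies in $D$. The resulting graph has chromatic number at most $n+1$. The cases of equality were found by Zhu for $n=3$ and by Barajas and Serra for $n=4$. We find them for all sufficiently large $n$: the set $D$ must be a dilate of
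\[ \{1,\dots,n-1,kn\} \qquad \mbox{or} \qquad \{1,\dots,n-2,n,2n-2\}, \]
with $n$ odd in the second case.
\end{abstract}

\maketitle

\section{Introduction}

Colouring a graph one vertex at a time gives a bound for its chromatic number, and it is an old theme in graph theory to ask when such a bound is attained. The model result is Brooks's theorem of 1941 \cite{brooks}: a connected graph of maximum degree $\Delta$ needs $\Delta+1$ colours only if it is complete or an odd cycle.

We consider the same question for the integer distance graphs of Eggleton, Erd\H{o}s and Skilton \cite{ees}. Given a set $D$ of $n$ positive integers, let $G(D)$ be the graph on $\Z$ in which $x$ and $y$ are adjacent when $|x-y|\in D$, and write $\chi(D)$ for its chromatic number. Each vertex has $2n$ neighbours, but only $n$ of them lie to its left. Colouring from left to right therefore gives the bound
\begin{equation}\label{greedy} \chi(D)\leq n+1 \end{equation}
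of \cite{cch}. This is about half of what the degree alone would give, so Brooks's theorem does not decide when equality holds.

The sets attaining \eqref{greedy} were determined by Zhu \cite{zhu} for $n=3$ and by Barajas and Serra \cite{bs} for $n=4$. Zhu conjectured that, for $n\geq 3$, equality forces $G(D)$ to contain a triangle; for large $n$ this follows from general bounds for triangle-free graphs (see \cite{aks}). A stronger form of the conjecture, stated by Liu and Zhu \cite{lz}, asks for a clique on $n$ vertices. Oravcov\'a and Sot\'ak \cite{os} disproved it by giving infinitely many examples with clique number $n-1$, and they record the problem of determining all $D$ which attain \eqref{greedy}. For further background see the survey \cite{liu}.

We solve this problem for large $n$.

\begin{definition}[Extremal sets]\label{extremal}
For $n\geq 5$ and $k\geq 1$ put
\[ A(n,k):=\{1,2,\dots,n-1,kn\}, \]
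and for odd $n\geq 5$ put
\[ B(n):=\{1,2,\dots,n-2,n,2n-2\}. \]
\end{definition}

\begin{theorem}[Brooks's theorem for distance graphs]\label{main}
There is an $n_0$ such that the following holds for every set $D$ of $n\geq n_0$ positive integers. We have $\chi(D)=n+1$ if and only if $D$ is a dilate of one of the sets of Definition \ref{extremal}.
\end{theorem}

We claim no novelty for the examples; the content of the theorem is that there are no others. It also shows exactly how far the clique conjecture is from being true.

\begin{corollary}\label{cor}
Suppose that $|D|=n\geq n_0$ and $\chi(D)=n+1$. Then $G(D)$ contains a clique on $n$ vertices, unless $n$ is odd and $D$ is a dilate of $B(n)$, in which case the clique number is $n-1$.
\end{corollary}

Write $[x]$ for the set of positive integers up to $x$, and $d\cdot A:=\{da:a\in A\}$. In \S\S\ref{sec-split}--\ref{sec-approx} we show that a set attaining \eqref{greedy} differs from some $d\cdot[n]$ in $o(n)$ elements. In \S\ref{sec-exact}, which can be read independently, we classify such sets exactly. Some comments on small $n$ are collected in \S\ref{sec-remarks}.

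\section{The extremal sets}

We begin with the easy half of Theorem \ref{main}. Note that $G(d\cdot D)$ consists of $d$ disjoint copies of $G(D)$.

\emph{The sets $A(n,k)$.} Any $n$ consecutive integers form a clique. An $n$-colouring would therefore have period $n$, and would give $0$ and $kn$ the same colour.

\emph{The sets $B(n)$.} If there is an $n$-colouring then, by the pigeonhole principle, there is a periodic one. The gaps in a colour class are at least $n-1$, none equals $n$, and no two consecutive gaps both equal $n-1$. Two consecutive gaps thus sum to at least $2n$, and the class has density at most $1/n$. Equality must hold for every class, so all gaps are $n\pm1$, which is even. The even integers are then a union of classes of density $1/n$, and this is impossible for odd $n$.

The set $\{0,\dots,n-2\}$ is a clique in $G(B(n))$. A clique with $n$ vertices and least element $0$ would contain all but one element of $B(n)$. It cannot contain $2n-2$, which has only two neighbours in $B(n)$, and it cannot contain both $1$ and $n$. So the clique number is $n-1$, and Corollary \ref{cor} follows from Theorem \ref{main}.

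\section{Splitting off a structured part}\label{sec-split}

In \S\S\ref{sec-split}--\ref{sec-approx} all objects depend on a parameter $n$ which tends to infinity along some sequence. Constants, including those implied by $O(\,)$ and $\ll$, are independent of $n$, and statements are made for large $n$. We pass to subsequences without comment, diagonalising when this is done countably often.

A \emph{progression} will mean a set of integers
\[ P=\{m_1a_1+\dots+m_ra_r: |m_i|\leq N_i\} \]
with $r=O(1)$ and $n\ll|P|\ll n$. Its $L$-fold sumset $LP$ has at least $L(|P|-1)$ elements and is covered by $L^r$ translates of $P$. Hence for each $\eps>0$ there are arbitrarily large constants $L$ with
\begin{equation}\label{folner} |(L+1)P|\leq(1+\eps)|(L-1)P|. \end{equation}

Let $A,B\subseteq\Z$ have size $O(n)$, and write $\pm A:=A\cup(-A)$. We say that $A$ is \emph{carried} by $P$ if, for every $\eps>0$, all but $\eps n$ of its elements are covered by $O_\eps(1)$ translates of $P$. Adjoining the translations as generators with $N_i=1$, we may then put these elements in one progression which is itself covered by $O_\eps(1)$ translates of $P$. We say that $A$ and $B$ are \emph{orthogonal}, and write $A\perp B$, if $\max_z|A\cap(z+B)|=o(n)$.

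\begin{lemma}[Basic properties of orthogonality]\label{orth}
Suppose that $B\perp P$.
\begin{enumerate}
\item If $A$ is carried by $P$, then $\pm A\perp\pm B$.
\item If a translate of a progression $P'$ contains $\gg n$ elements of $B$, then $P'\perp P$.
\end{enumerate}
\end{lemma}
\proof The first part is clear. For the second, suppose that $P'\cap(z+P)$ and $P'\cap(z'+B)$ both have size $\gg n$. Their difference set has size $O(n)$, so some translate of the one meets the other in $\gg n$ points. This contradicts $B\perp P$.\endproof

Write $E(A)$ for the number of solutions of $a_1+a_2=a_3+a_4$ in $A$. The next statement is a sequential form of one step in the decomposition of Green and Sisask \cite[\S 3]{gs} into parts with little additive interaction; see also Elekes and Ruzsa \cite{er}.

\begin{proposition}[Splitting]\label{split}
Suppose that $|A|\leq n$ and $E(A)\geq\eta n^3$. Then there are a progression $P$ and a partition $A=A_1\cup A'$ such that $A_1$ is carried by $P$, some translate of $P$ contains at least $c(\eta)n$ elements of $A_1$, and $A'\perp P$. Here $c(\eta)>0$ depends only on $\eta$.
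\end{proposition}
\proof By the theorems of Balog--Szemer\'edi--Gowers and Freiman (see \cite{tv}), at least $c(\eta)n$ elements of $A$ lie in a translate of a progression $P$. Repeatedly remove from $A$ its largest intersection with a translate of $P$, and let $a_1\geq a_2\geq\dots$ be the numbers of elements removed. We may assume that each $a_i/n$ tends to a limit $\alpha_i$. Choose $\omega\to\infty$ so slowly that $\sum_{i\leq\omega}|a_i/n-\alpha_i|\to0$, and let $A_1$ be the set removed in the first $\omega$ steps. It is carried by $P$ because $\sum\alpha_i\leq1$. What is left meets each translate of $P$ in at most $n/\omega$ points.\endproof

\section{Local rules and colourings}

Call a set of integers \emph{$A$-free} if it is independent in $G(A)$. We shall build colourings from random $D$-free sets with little dependence between distant points.

Take boundedly many independent Bernoulli subsets of $\Z$, each of density $O(1/n)$. Call their elements \emph{active}, and give the active points independent, identically distributed marks. Let $R=-R$ be a set of size $O(n)$ and let $r$ be a constant. The \emph{$R$-cluster} of an active point $x$ consists of the active points which can be reached from $x$ in at most $r$ steps from $R$, passing only through active points. It also records their marks and the Bernoulli sets to which they belong.

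A \emph{local set} with \emph{range} $R$ is a set $X$ of active points whose membership is a translation-invariant function of the $R$-cluster. Its density is $\PP(0\in X)$. If $X$ is always contained in one distinguished Bernoulli set, we speak of a \emph{local rule} with that set as its \emph{input}. A rule may also be applied to another input, independent of its remaining random data.

\begin{lemma}[From local sets to colourings]\label{colour}
Let $|D|=n$ and let $0<\delta<1$ be a constant. If there is a $D$-free local set of density at least $(1+\delta)/n$, then $\chi(D)\leq n$.
\end{lemma}
\proof Let the active points have density at most $M/n$. Take $k:=\lfloor\delta n/10\rfloor$ independent copies $X_1,\dots,X_k$ of the set. For $x\in\Z$, let $Y_x$ count the points of $x-D$ covered by those $X_i$ with $|X_i\cap(x-D)|\leq B$, where $B:=\lceil 2M^2/\delta\rceil$. A given point is covered in this way by a given $X_i$ with probability at least $(1+\delta)/n-M^2/Bn\geq(1+\delta/2)/n$. It follows that $\E Y_x\geq(1+\delta/4)k$.

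Changing one $X_i$ changes $Y_x$ by at most $B$, so Azuma's inequality gives $\PP(Y_x\leq k)\leq e^{-cn}$ for a constant $c>0$. Each $Y_x$ is mutually independent of all but $n^{O(1)}$ of the others. By the Lov\'asz local lemma (see \cite{as}) we can arrange that $Y_x\geq k+1$ throughout any given finite interval.

Use $k$ colours on $X_1\cup\dots\cup X_k$. Every other point of the interval has at most $n-k-1$ uncoloured neighbours to its left, so $n-k$ further colours suffice. The lemma follows by compactness.\endproof

\begin{lemma}[Orthogonal ranges]\label{indep}
Suppose that $R\perp R'$, and condition on $0$ being active. Expose both clusters of $0$. Then expose the $R'$-cluster of each new point found in an $R$-cluster, and the $R$-cluster of each new point found in an $R'$-cluster, for boundedly many generations. Up to $o(1)$ in total variation, each cluster is a fresh independent sample, given the data at its root.

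In particular, suppose that a rule with range $R'$ is applied to a local set with range $R$ and density $p$. Then its output has the same density, up to $o(1/n)$, as for a Bernoulli input of density $p$.
\end{lemma}
\proof Generate each cluster from its own copy of the active points, and expose the true clusters in the same order. The two processes can be coupled to agree unless, in the independent model, a site inspected for some cluster is occupied by a vertex $v'$ outside that cluster.

Say that this is an $R$-cluster, so that $v'-v\in R$ for one of its vertices $v$. Choose a breadth-first spanning tree in each cluster. The paths from $0$ to $v$ and $v'$ form a tree of bounded size, in which the path from $v$ to $v'$ contains a step from $R'$. Each edge of the tree contributes a probability $O(1/n)$ and has $O(n)$ possible values. Once the other edges are chosen, however, the distinguished step has only $o(n)$ possible values. The expected number of such configurations is therefore $o(1)$.

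For the last statement, observe that in the independent model the points of the $R'$-cluster of $0$ belong to the given local set independently.\endproof

Among the points of a Bernoulli set of density $p$, the left-to-right greedy algorithm finds an $A$-free set of density at least $(1/p+|A|)^{-1}$. That algorithm is not local, but the same density can be approached locally.

\begin{lemma}[A local form of the greedy bound]\label{local}
Let $A\subseteq\N$ with $|A|\leq n$, let $1/n\ll p\ll1/n$, and let $\eps>0$. There is a local rule with input density $p$ whose output is $A$-free and has density at least
\[ (1-\eps)(1/p+|A|)^{-1}. \]
Its range is orthogonal to every progression which is orthogonal to $A$.
\end{lemma}
\proof \emph{Sets of small energy.} Suppose that $E(A)\leq\eta n^3$. For $\ell\geq3$, the number of $\ell$-tuples from $\pm A$ with sum zero is at most $\int|\widehat{1}_{\pm A}|^\ell\ll_\ell\eta^{1/2}n^{\ell-1}$. The graph induced by $G(A)$ on the input thus has few short cycles. As $\eta\to0$, its balls of bounded radius approach those of a Galton--Watson tree with Poisson offspring of mean $\nu:=2p|A|$.

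Give the input points uniform arrival times in $[0,1]$, and accept each one unless a neighbour has been accepted earlier. On the tree, the probability $y(t)$ that the root is accepted by time $t$ satisfies $y'=e^{-\nu y}$, so $y(1)=\log(1+\nu)/\nu$ (this is well known; see \cite{kmms}). To make the rule local, discard the points from which there starts a path of length $r$ with decreasing times. These form a proportion at most $\nu^r/r!$. If $\eta$ is small enough in terms of $\eps$ and the upper bound for $pn$, we obtain a rule with range $\pm A$ and output density at least
\begin{equation}\label{sparse} (1-\eps)p\,\frac{\log(1+\nu)}{\nu}\geq\frac{(1-\eps)p}{1+\nu/2}. \end{equation}

\emph{Sets carried by a progression.} Enlarge the progression to one, $P$, with $|A\setminus P|\leq\eps n$. Choose $L$ as in \eqref{folner}, and put $Q:=LP$ and $Q^+:=(L+1)P$. We use a random partition of the kind introduced in \cite{ckr}. Give each integer a uniform priority in $[0,1]$, and call it a \emph{centre} if this is less than $M/n$. Let $z(x)$ be the point of least priority in $x+Q^+$. It is uniform in $x+Q^+$ and, independently of its position, is a centre with probability at least $1-\eps$ if $M$ is large.

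Each centre $z$ selects an $A$-free set $I_z$ of input points in $z+Q$, without regard to the priorities. We keep $x$ if $z(x)$ is a centre and $x\in I_{z(x)}$. The kept points have density at least
\begin{equation}\label{patch} (1-\eps)\,\E|I_0|/|Q^+|. \end{equation}
If $x$ and $y$ are kept and $x-y\in P$, then $z(x)\in y+Q^+$ and $z(y)\in x+Q^+$, so $z(x)=z(y)$. Kept points can therefore be adjacent only if their centres differ and their difference lies in $A\setminus P$. Deleting the larger point of each such pair gives a local rule with range $\pm A\cup Q^+$.

Here we let $I_z$ be chosen greedily from left to right. Each selected point blocks at most $|A|$ sites, and each unblocked site is selected with probability $p$. Thus $\E|I_0|\geq p(|Q|-|A|\,\E|I_0|)$, that is $\E|I_0|\geq|Q|/(1/p+|A|)$. The deletions cost a density at most $\eps np^2$. This gives the required bound, after decreasing $\eps$.

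\emph{General sets.} Take $\eta$ from the first case. By repeated use of Proposition \ref{split}, write $A=A_0\cup A_1\cup\dots\cup A_j$, where $j=O(1)$, $E(A_0)\leq\eta n^3$, and each $A_i$ with $i\geq1$ is carried by a progression $P_i$. By Lemma \ref{orth} the ranges of the corresponding rules are orthogonal to each other, and to every progression orthogonal to $A$. Apply the rules in turn, starting with $A_0$ and using $\eps/j$ in place of $\eps$ for the others. By Lemma \ref{indep} the $i$th rule adds at most $|A_i|$ to the reciprocal of the density, apart from the permitted error. Decreasing $\eps$ once more completes the proof.\endproof

\section{Structured sets for which the greedy bound is sharp}

Let $\mu(D)$ be the supremum of the upper densities of $D$-free sets, so that $\mu(D)\geq1/(|D|+1)$. This section is devoted to the following statement.

\begin{proposition}\label{single}
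Let $D\subseteq\N$ have size $n$ and be carried by a progression $P$. Suppose that for every $\delta>0$ there is a union $U$ of $O_\delta(1)$ translates of $P$ with $\mu(D\cap U)\leq(1+\delta)/n$. Then $|D\setminus d\cdot[n]|=o(n)$ for some $d$.
\end{proposition}

We assume these hypotheses throughout the section. They imply that $\mu(D)=(1+o(1))/n$. Put
\[ \rho(t):=|D\cap[t]|/n \qquad\mbox{and}\qquad \lambda(t):=|D\setminus(D+t)|/n. \]
Then $\lambda$ is even and subadditive, and $\rho\leq\lambda$.

\begin{lemma}[Finding the common difference]\label{germ}
There is a positive integer $d$ with the following properties.
\begin{enumerate}
\item $d\cdot[\eta n]\subseteq D$ for some constant $\eta>0$.
\item For each $\eps>0$ there is $\beta>0$ such that $\lambda(jd)\leq\eps$ whenever $|j|\leq\beta n$.
\item For each constant $q\in\N$ there is $\beta>0$ such that only $o(n)$ elements $e\in D$ satisfy $e\leq\beta nd$, $d\nmid e$ and $d\mid qe$.
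\end{enumerate}
\end{lemma}
\proof \emph{A greedy process.} Choose $\kappa\to0$ so slowly that $(n+1)\mu(D)-1=o(\kappa)$. Write $N[J]$ for a set $J$ together with its neighbours. Starting from $A=\N$, repeat the following step, in which $u:=\min A$. If there is a $D$-free set $J\subseteq A\cap[u,u+\max D]$ of size $1$ or $2$ with
\[ |A\cap N[J]|\leq(1-\kappa)n|J|, \]
select the lexicographically first such set. Otherwise select $J=\{u\}$ and call the step \emph{ordinary}. In either case remove $N[J]$ from $A$.

The process is eventually periodic, so we may speak of a random integer and a random ordinary step. The selected points form a $D$-free set, and an ordinary step removes at most $n+1$ points. By the choice of $\kappa$, the other steps remove a set of density $o(1)$. The points $u$ of the ordinary steps have density $(1+o(1))/n$, and each such step removes $u+D$, up to $o(n)$ elements.

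Let $T(x)$ be the time at which $x$ is removed, and put
\[ \Psi(t):=\PP\big(T(x+t)<T(x)\big). \]
This function is subadditive, and uniformly in $t$ we have
\begin{equation}\label{psi} \Psi(t)+\Psi(-t)=\PP\big(T(x+t)\neq T(x)\big)=\lambda(t)+o(1). \end{equation}

All but $o(n)$ elements $e\in D$ satisfy $u+e\in A$ at a proportion $1-o(1)$ of the ordinary steps. Call these elements \emph{typical}. At such a step $u+e$ has at most $\rho(e)n$ smaller neighbours in $A$. Since the step is ordinary, at most $(\rho(e)+o(1))n$ points of $u+e+D$ have already been removed. Hence
\begin{equation}\label{one} \Psi(e)\leq\rho(e)+o(1)\qquad\mbox{for typical $e$}. \end{equation}
Similarly, if $e>e'$ are typical and $e-e'\notin D$, then considering $J=\{u+e,u+e'\}$ gives
\begin{equation}\label{two} 1-\lambda(e-e')\leq\rho(e)+\rho(e')+o(1). \end{equation}

\emph{There are many almost periods.} We claim that for each $\eps\in(0,1/2)$,
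\begin{equation}\label{periods} \#\{b\in D:\lambda(b)\leq5\eps\}\gg_\eps n. \end{equation}
Let $U$ be a bounded union of translates of $P$ with $|D\setminus U|\leq\eps n$, and let $K\geq1$ be a constant with $|U+P|\leq Kn$. Put $k:=\lceil K/\eps\rceil$ and $\gamma:=\eps/20k$. Obtain $P'$ from $P$ by dividing each $N_i$ by $2k$. Boundedly many translates of $P'$ cover $P$, so some translate of $P'$ contains a set $B$ of $\gg n$ typical elements with $\rho\leq\gamma$.

The sets $(D\cap U)+e$, $e\in B$, all lie in one translate of $U+P$. By Cauchy--Schwarz, the mean of $1-\lambda(e-e')$ over $e,e'\in B$ is at least $1/4K$. Thus \eqref{two} shows that a positive proportion of the pairs in $B$ have their difference in $D$. This gives $\gg n$ typical elements $b$ with $\rho(b)\leq\gamma$ and $b,2b,\dots,kb\in P$.

For such a $b$, consider the sequence $T(x),T(x+b),\dots,T(x+kb)$. By \eqref{one} it is nondecreasing except with probability $k\gamma+o(1)$. Except with probability $\eps+o(1)$, a given term is the time of an ordinary step whose point $u$ lies in $x+P-U$. On average there are at most $K+o(1)$ such steps. Counting the changes of value in the sequence, we get
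\[ k\lambda(b)\leq K+\eps(k+1)+k^2\gamma+o(1), \]
and \eqref{periods} follows.

\emph{Almost periods belong to $D$.} We next show that
\begin{equation}\label{pair} t>0\ \mbox{ and }\ \lambda(t)\leq1/3\quad\Longrightarrow\quad t\in D. \end{equation}
Suppose that $t\notin D$, and let $D^*$ consist of $t$ and the positive elements of $\pm D+\{-t,0,t\}$. Then $|D^*|\leq5n/3+1$. If $I$ is $D^*$-free then $I$ and $I+t$ are disjoint and their union is $D$-free. So $\mu(D)\geq2/(5n/3+2)$, a contradiction.

\emph{Small almost periods are very good ones.} For each $\eps\in(0,1/100]$ there is $\gamma(\eps)\in(0,\eps]$ such that, for typical $t$,
\begin{equation}\label{gap} \rho(t)\leq\gamma(\eps)\ \mbox{ and }\ \lambda(t)\leq1/4\quad\Longrightarrow\quad\lambda(t)\leq4\eps. \end{equation}
Indeed, if $\gamma(\eps)$ is small then by \eqref{periods} there are $\gg n$ elements $b>t$ with $\lambda(b)\leq\eps$. Each $b-t$ lies in $D$ by \eqref{pair}, and we choose $b$ so that it is typical. As $\rho(b-t)\leq\rho(b)\leq\eps$, we obtain
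\[ \Psi(-t)\leq\Psi(b-t)+\Psi(-b)\leq2\eps+o(1). \]
Also $\Psi(t)\leq\eps+o(1)$, so \eqref{gap} follows from \eqref{psi}. We may assume that $\gamma(\eps)\leq\gamma_0:=\gamma(1/100)$.

\emph{Conclusion.} Let $H:=\{t\in D:\rho(t)\leq\gamma_0,\ \lambda(t)\leq1/4\}$, and let $H'$ be its set of typical elements. By \eqref{periods} we have $|H|\gg n$. By \eqref{gap} and \eqref{pair}, every positive element of $H'-H'$ lies in $H$. Hence $|H'-H'|\leq(2+o(1))|H'|$.

Freiman's $3k-4$ theorem for differences \cite{ls} states that a set $S$ of integers with $|S-S|\leq3|S|-4$ lies in an arithmetic progression of length $|S-S|-|S|+1$. So $H'$ almost fills an arithmetic progression, of common difference $d$ say. It follows that $H$ contains $d\cdot[(1-o(1))|H|]$ and only $o(n)$ other elements. This proves (i).

Let $\eps\leq1/100$. By \eqref{periods}, $H$ has $\gg n$ elements with $\rho\leq\gamma(\eps)$. Thus, for some $\beta>0$, \eqref{gap} applies to all but $o(n)$ elements of $d\cdot[2\beta n]$. Every element of $d\cdot[\beta n]$ is a difference of two of these, and so has $\lambda\leq8\eps$. This proves (ii).

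Finally, let $e$ be typical, with $e\leq\beta nd$ and $d\mid qe$. Then
\[ \lambda(e)\leq q\Psi(e)+\Psi(-qe)+o(1)\leq q\lambda(\lceil\beta n\rceil d)+\lambda(qe)+o(1). \]
By (ii) this is at most $\gamma_0$ when $\beta$ is small. Thus $e\in H$, which proves (iii).\endproof

To finish we shall look for $D$-free sets inside Bohr sets. The information this gives is decoded by the following lemma. For a function $V$ on $(0,\infty)$ put
\[ W_V(y):=\frac1y\sum_{k\geq1}V(k/y),\qquad W_V(0):=0,\qquad W_V(\infty):=\int_0^\infty V. \]
If $V$ is continuous with compact support, then $W_V$ is continuous on $[0,\infty]$.

\begin{lemma}\label{measure}
Let $m$ be a probability measure on $[0,\infty]$ which dominates Lebesgue measure on $[0,\eta]$ for some $\eta>0$. Suppose that
\begin{equation}\label{dominate} \int W_V\,dm\geq\int_0^1W_V(y)\,dy \end{equation}
for all continuous $V\geq0$ with compact support in $(0,\infty)$. Then $m$ is Lebesgue measure on $[0,1]$.
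\end{lemma}
\proof The difference of the two sides is $\int V\,d\nu$ for a nonnegative measure $\nu$ on $(0,\infty)$. By monotone convergence we may take $V(x)=x^2(1+x^2/R^2)^{-2}$. The Fourier transform of $x^2(1+x^2)^{-2}$ is $\frac\pi2(1-2\pi|\xi|)e^{-2\pi|\xi|}$, so Poisson summation gives
\[ W_V(y)=\tfrac14\pi R^3\big(1+2h'(2\pi Ry)\big),\qquad h(z):=z/(e^z-1). \]
Since $h$ is decreasing, $W_V\leq W_V(\infty)$ everywhere. Therefore
\[ \int V\,d\nu\leq\int_\eta^1\big(W_V(\infty)-W_V(y)\big)\,dy. \]
As $R\to\infty$ the right side tends to zero, while $V$ increases to $x^2$. Hence $\nu=0$ and \eqref{dominate} is always an equality.

Taking $V$ supported in $(0,1)$, we see that $m$ has no mass in $(1,\infty]$. Suppose that $m$ agrees with Lebesgue measure on $(y_0,1]$. If $V$ is supported in $(0,2/y_0)$, then $W_V(y)=V(1/y)/y$ for $0<y\leq y_0$. So the agreement extends to $(y_0/2,1]$, and the lemma follows by iteration.\endproof

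\emph{Proof of Proposition \ref{single}.} Take $d$ from Lemma \ref{germ}. Some translate of $P$ contains $\gg n$ elements of $d\cdot[n]$. By Ruzsa's covering lemma, $P$ is then covered by $O(1)$ translates of $d\cdot[n]$.

Let $\ell$ be $1$ or a fixed prime. Write $q_\ell(e)$ for the order of $\ell e$ in $\Z/d\Z$, and put
\[ Y_\ell(e):=q_\ell(e)\,e/nd. \]
We may assume that the distribution of $Y_\ell$ on $D$ tends to a measure $m_\ell$ on $[0,\infty]$. By Lemma \ref{germ} (i), this dominates Lebesgue measure on $[0,\eta]$. We shall verify \eqref{dominate} for it. Fix $V$ supported in $[1/R,R]$ and allow implied constants to depend on $V$. We choose small constants $\delta,\beta,\sigma,\tau$ in this order.

\emph{Removing small elements.} Let $U$ correspond to $\delta$ as in the hypothesis. For small $\beta$, only $o(n)$ elements $e\in D\cap U$ have $d\nmid e$ and $Y_\ell(e)<\beta$. To see this, cover $U$ by boundedly many translates of $d\cdot[n]$, on each of which $q_1$ is constant. If this value stays bounded, apply Lemma \ref{germ} (iii). If it tends to infinity, the elements in question lie in $[o(nd)]$.

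\emph{Approximation by blocks.} Cut each residue class modulo $d$ into blocks of $\lfloor\sigma n\rfloor$ consecutive terms. Let $D^\flat$ be the union of the $O(1/\sigma)$ blocks which lie at least half in $D$. Summing over all blocks $b$, we have
\[ \sum_b|b\cap D|\,|b\setminus D|\leq n\sum_{|j|\leq\sigma n}\lambda(jd). \]
So Lemma \ref{germ} (ii) gives $|D\triangle D^\flat|\leq\delta^2\beta n$ if $\sigma$ is small. Call the part of a block of $D^\flat$ on which $Y_\ell\geq\beta$ a \emph{segment}.

\emph{A random Bohr set.} Choose $a\in[d]$ and $\xi\in[0,R]$ uniformly, and put $\theta:=(\ell a+\xi/n)/d$. For fixed $\xi$ and $q=q_\ell(e)$, the phase $\theta e\in\R/\Z$ is distributed as $(j+\xi Y_\ell(e))/q$ with $j$ uniform modulo $q$. In particular,
\begin{equation}\label{spread} \PP(\|\theta e\|\leq\tau)\ll\tau/\beta\qquad\mbox{if $Y_\ell(e)\geq\beta$}. \end{equation}
Along a segment the phase advances in steps of $\xi/n$. Let $N$ be the number of segments on which it passes through $0$. By \eqref{spread}, two things hold outside an event of probability $O(\delta)$. No endpoint of a segment has $\|\theta e\|\leq\tau$, and at most $\delta\tau n$ elements of $D\setminus D^\flat$ have both $Y_\ell(e)\geq\beta$ and $\|\theta e\|\leq\tau$.

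Suppose that this is so and that $\xi\geq1/R$. Some arc of length $\tau$ contains $\theta x$ for a set of integers $x$ of density at least $\tau$. Within this set, each vertex of $G(D\cap U)$ has at most
\[ (1+N)\tau n/\xi+\delta\tau n+o(n) \]
larger neighbours, where the term $1$ accounts for $d\cdot[\beta n]$. Selecting greedily and using $\mu(D\cap U)\leq(1+\delta)/n$, we find that $1+N\geq\xi-O(\delta)$. But $N$ is an integer, so $N\geq\lfloor\xi\rfloor$ outside an event of probability $O(\delta)$. Therefore
\[ \int\E_aN\,V(\xi)\frac{d\xi}\xi\geq\int\lfloor\xi\rfloor V(\xi)\frac{d\xi}\xi-O(\delta)=\int_0^1W_V(y)\,dy-O(\delta). \]

Now take a segment on which $q_\ell=q$ and $e/nd$ runs from $x_0$ to $x_1$. It contributes $q^{-1}\#\{k:q\xi x_0\leq k\leq q\xi x_1\}$ to $\E_aN$. Its contribution to the left side is thus
\[ \int_{x_0}^{x_1}W_V(qx)\,dx=\frac1n\sum_eW_V(Y_\ell(e))+o(1), \]
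the sum being over the segment. The total is at most $\int W_V\,dm_\ell+O(\delta)$. Letting $\delta\to0$ gives \eqref{dominate}.

\emph{Conclusion.} By Lemma \ref{measure}, every $m_\ell$ is Lebesgue measure on $[0,1]$. For prime $\ell$ we have $Y_\ell=Y_1/\ell$ if $\ell\mid q_1$, and $Y_\ell=Y_1$ otherwise. Hence $\ell\mid q_1(e)$ for only $o(n)$ elements of $D$. A translate of $d\cdot[n]$ on which $q_1$ is bounded and greater than $1$ therefore meets $D$ in $o(n)$ points. So does one on which $q_1\to\infty$, because $m_1$ has no mass at $\infty$. As $D$ is carried by $P$, all but $o(n)$ of its elements are multiples of $d$. Since $m_1$ is supported on $[0,1]$, all but $o(n)$ of them lie in $d\cdot[n]$.\endproof

\section{The approximate structure of extremal sets}\label{sec-approx}

\begin{proposition}\label{approx}
If $|D|=n$ and $\chi(D)=n+1$, then $|D\setminus d\cdot[n]|=o(n)$ for some $d$.
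\end{proposition}
\proof By Lemma \ref{colour}, every $D$-free local set has density at most $(1+o(1))/n$. If $E(D)=o(n^3)$, this contradicts \eqref{sparse} with $p=4/n$, since $\log9>2$. So Proposition \ref{split} gives $D=D_1\cup D'$, where $D_1$ has size $n_1\gg n$ and is carried by a progression $P_1$ orthogonal to $D'$. Write $n':=|D'|$.

\emph{The set $D_1$ is nearly an arithmetic progression.} Fix $\delta\in(0,1)$ and let $\eps$ be much smaller. Enlarge $P_1$ to a progression $P$, covered by boundedly many translates of $P_1$, with $|D_1\setminus P|\leq\eps n_1$. Take a large $L$ satisfying \eqref{folner} and put
\[ Q:=LP,\qquad Q^+:=(L+1)P,\qquad k:=\lceil(1+\delta)|Q|/n_1\rceil. \]
We claim that $Q$ has only $o(n^k)$ subsets of size $k$ which are $D_1$-free.

If not, there is a constant $C$ such that a Bernoulli subset of $Q$ of density $C/n$ contains one with probability at least $1-\eps$. Take $K$ independent Bernoulli sets of this density, where $K\geq C^2$. Use the centres from the proof of Lemma \ref{local}, but now let each centre $z$ pick one of the $K$ sets at random. Let $I_z$ consist of $k$ points of that set which lie in $z+Q$ and are $D_1$-free, or be empty if this is impossible.

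For $z\neq z'$ we have $\PP(z(x)=z,\ z(y)=z')\leq2/|Q^+|^2$, as one sees by considering which of $z,z'$ has the smaller priority. The sets $I_z$ and $I_{z'}$ are independent when their centres pick different Bernoulli sets. Two given points are therefore kept, with different centres, with probability at most
\[ 2k^2/|Q^+|^2+C^2/Kn^2\ll1/n_1^2. \]
So the deletions cost only $O(\eps/n_1)$, and by \eqref{patch} we get a $D_1$-free local set of density at least $(1+\delta/2)/n_1$. Its range is carried by $P_1$. Apply to it the rule of Lemma \ref{local} for $D'$. By Lemma \ref{indep}, the reciprocal of the resulting density is at most
\[ (1+O(\eps))\Big(\frac{n_1}{1+\delta/2}+n'\Big). \]
This is a contradiction, and the claim is proved.

By the graph removal lemma (see \cite{cf}), there is a family of $o(n^2)$ pairs such that every $D_1$-free $k$-subset of $Q$ contains one of them. As in \cite{ksv}, we pass from pairs to differences. Let $Z$ be the set of positive integers which are the difference of at least $|P|/k^2$ pairs in the family, so that $|Z|=o(n)$ and $Z\subseteq2Q$. A $D_1$-free $k$-subset of $(L-1)P$ has at least $|P|$ translates inside $Q$, so one of its differences lies in $Z$. Averaging over translates of $(L-1)P$ gives
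\[ \mu\big((D_1\cap2Q)\cup Z\big)\leq(k-1)/|(L-1)P|\leq(1+2\delta)/n_1. \]
Adjoin to $D_1$ the sets $Z$ for $\delta=1/2,1/3,\dots,1/\omega$, where $\omega\to\infty$ so slowly that only $o(n)$ elements are added. Proposition \ref{single} applies to the resulting set, and we conclude that $|D_1\setminus d\cdot[n_1]|=o(n)$ for some $d$.

\emph{The set $D'$ is negligible.} Suppose that $n'\gg n$. Let $\eps$ be small, let $L$ be large and put $h:=\lfloor\eps n_1\rfloor$. Take a Bernoulli set of centres of density $1/Ln$. Starting from each centre and moving in steps of $d$, alternately skip $n_1$ terms and form a \emph{cell} from the next $h$ terms. Stop on reaching the next centre, or after $L^2n$ steps. No difference from $d\cdot[n_1]$ joins two different cells, and complete cells occur with frequency at least $(1-2\eps)/n_1$.

Let $X$ be the set of points of a Bernoulli set of density $C/n$ which lie in cells. It is a local set whose range is carried by $P_1$, and its density $p$ is at most $Ch/nn_1$. Apply to $X$ the rule of Lemma \ref{local} for $D'$. If $C$ is large, this rule has output density $p'\geq(1-2\eps)/n'$. By Lemma \ref{indep}, up to an error $o(1)$, the points of $X$ in a given cell survive independently with probability $p'/p$. The number of survivors in a complete cell is therefore asymptotically Poisson, with mean at least $p'n_1$.

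Keep the least survivor in each cell. Then delete one point from each pair joined by $D_1\setminus d\cdot[n_1]$, which costs a density $o(1/n)$. We obtain a $D$-free local set of density at least
\[ (1-O(\eps))\,\frac{1-e^{-n_1/n'}}{n_1}. \]
Since $1-e^{-x}>x/(1+x)$ for $x>0$, this exceeds $1/n$ by a constant factor when $\eps$ is small. This contradiction shows that $n'=o(n)$.\endproof

\section{Sets which are nearly arithmetic progressions}\label{sec-exact}

A sequence of counterexamples to Theorem \ref{main} with $n\to\infty$ would, by Proposition \ref{approx}, contradict the following result.

\begin{proposition}\label{exact}
Let $n$ be sufficiently large. Suppose that $|D|=n$, that $\chi(D)=n+1$ and that $|D\setminus d\cdot[n]|\leq10^{-4}n$. Then $D=d\cdot A(n,k)$ for some $k$, or $n$ is odd and $D=d\cdot B(n)$.
\end{proposition}

Assume these hypotheses, and define the sets of missing and extra distances by
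\[ F:=\{s\in[n]:ds\notin D\},\qquad X:=\{e\in\N:e>n,\ de\in D\}. \]
Put $f:=|F|\leq10^{-4}n$. Then $D$ has exactly $f-|X|$ elements not divisible by $d$. We may assume that $f\geq1$. Throughout this section $\eps:=10^{-3}$.

\begin{lemma}\label{top}
Every $s\in F$ satisfies $s\geq(1-\eps)n$.
\end{lemma}
\proof Let $Y$ be the set of $y$ for which $\lfloor y/s\rfloor+(y\bmod s)$ is even. Then $Y$ and $Y+s$ partition $\Z$, and any $m$ consecutive integers contain at most $m/2+1$ elements of $Y$. Pair $x$ with $x+ds$ whenever $\lfloor x/d\rfloor\in Y$, and colour the pairs in order of their smaller elements. A pair is joined to at most $(n+s)/2+1$ earlier pairs by $d\cdot[n]$, and to at most $3f$ by the rest of $D$. Hence $n\leq(n+s)/2+1+3f$.\endproof

Most of our colourings come from rotations of the circle, as follows.

\begin{lemma}[Rotation colourings]\label{rotation}
Let $n/2\leq s\leq N\leq n$ and $w$ be integers with $\gcd(w,s)\mid N$, and let $\theta\in\R$. Then there are $e\in([n]\setminus F)\cup X$ and $k\in\Z$ such that
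\[ e\equiv kw\pmod s\qquad\mbox{and}\qquad|k-\theta e|<s/N. \]
\end{lemma}
\proof Write $g:=\gcd(w,s)$, $s_1:=s/g$ and $N_1:=N/g$. Let $v$ be an inverse of $w/g$ modulo $s_1$, and put $\alpha:=(v-\theta g)/s_1$. For $b\in[g]$ and $\phi\in\R/\Z$, consider the $N$-colouring
\[ y\mapsto\Big((y+b)\bmod g,\ \big\lfloor N_1\{\alpha\lfloor(y+b)/g\rfloor+\phi\}\big\rfloor\Big). \]
If $y$ and $y+e$ have the same colour, then $g\mid e$ and $\|(ve/g-\theta e)/s_1\|<1/N_1$. Thus some $k\equiv ve/g\pmod{s_1}$ has $|k-\theta e|<s/N$, and $kw\equiv e\pmod s$.

Suppose that the conclusion fails. Then each of these colourings, applied to $y$, is proper on each coset $\{i+dy:y\in\Z\}$. Choose $(b,\phi)$ for the $d$ cosets one at a time. An element of $\pm D$ which is not divisible by $d$ joins a given coset to one other coset. If that one is already coloured, it excludes one value of $b$ together with an arc of length at most $2/N_1$ for $\phi$. The proportion of choices excluded is at most $4f/N<1$. So $\chi(D)\leq N$, a contradiction.\endproof

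Taking $N=w=s$, we see that each $s\in F$ has a multiple in $X$. Next let $s<s'$ lie in $F$ and let $t\in[0,1]$. Apply the lemma with modulus $s'$, $N=s'$, $w=s$ and $\theta=t/s$. We obtain
\begin{equation}\label{rep} e=ks+k's'\qquad\mbox{with}\qquad|k-te/s|<1. \end{equation}
The inequality forces $k,k'\geq0$. It follows that $e\in X$ and that $j:=k+k'\geq2$. We say that such a representation of $e$ \emph{covers} $t$. The set of $t\in[0,1]$ which it covers has measure at most $2/j$, and at most $1/j$ if $k=0$ or $k'=0$. Also $e/n\leq j\leq e/(1-\eps)n$, and on summing over the integers $j\geq j_0$ in this range we get
\begin{equation}\label{harmonic} \sum 2/j\leq2/j_0+3\eps. \end{equation}

\begin{lemma}\label{four}
At most four elements of $X$ lie outside $[2(1-\eps)n,2n]$.
\end{lemma}
\proof Consider the $f-1$ pairs $s<s'$ of consecutive elements of $F$. For each pair, all of $[0,1]$ must be covered. Given $e$ and $j$, a pair admits at most one representation, and only if $e/j\in[s,s']$. This holds for at most one pair, unless $e/j$ is the common endpoint of two. In either case $e$ and $j$ cover a total measure at most $2/j$.

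An element of $[2(1-\eps)n,2n]$ admits only $j=2$, and so covers measure at most $1$. Any other element of $X$ needs $j\geq3$, and covers at most $3/4$ by \eqref{harmonic}. If there are $m$ of these, then $f-1\leq f-m/4$.\endproof

We now perturb a rational rotation, a device familiar from the lonely runner problem (compare \cite{gw}).

\begin{lemma}[Small multiples]\label{multiple}
If $s\in F$ and $s<n$, then $X$ contains a multiple $js$ with $j(n-s)<s/20$.
\end{lemma}
\proof Put $a:=n-s$. We apply Lemma \ref{rotation} with $N=n$, with a prime $w\in(n/100,n/50]$ not dividing $s$, and with $\theta\in[25a/n^2,50a/n^2]$. It gives $e$ and $k\geq0$. If $k=0$ then $e=js\in X$ and $\theta e<1$, so $ja<n^2/25s<s/20$. It remains to choose $\theta$ and $w$ so that $k\geq1$ is impossible.

If $e\leq2n$ then $\theta e\leq1/10$, so $k\geq1$ means that $k=1$ and $e\equiv w\pmod s$. For $e\leq n$ this forces $e=w$, but $1-\theta w\geq s/n$. For $e\in[2(1-\eps)n,2n]$ the congruence fails because $|e-2s|\leq2\eps n$. By Lemma \ref{four}, at most four values of $e$ remain.

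Fix one of them, and a divisor $g>\sqrt s$ of $s$. The proportion of $\theta$ for which $\theta e$ is within $1$ of a positive multiple of $g$ is $O(1/g)$. Since $s$ has $o(\sqrt s)$ divisors, we can choose $\theta$ so that each of the at most eight possible pairs $(e,k)$ with $k\geq1$ has $\gcd(k,s)\leq\sqrt s$. The congruences $kw\equiv e\pmod s$ then exclude at most $8\sqrt s$ values of $w$. There are $\gg n/\log n$ primes available, so a suitable $w$ exists.\endproof

\emph{Proof of Proposition \ref{exact}.} For each $s\in F$ choose a multiple $e_s=j_ss\in X$, as in Lemma \ref{multiple} if $s<n$. No larger $s'\in F$ divides $e_s$, because $0<j_s(s'-s)<s'$. The $e_s$ are therefore distinct. As $|X|\leq f$, they make up all of $X$, and $D\subseteq d\Z$. We may now take $d=1$.

\emph{Case 1: $f\geq2$.} Let $s<s'$ be the two largest elements of $F$. We show that, for this pair, some $t\in[0,1/2]$ is not covered.

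Let $\sigma\in F$ with $\sigma\leq s$. Since $e_\sigma>(j_\sigma-1)n$, any representation $e_\sigma=ks+k's'$ has $k+k'\geq j_\sigma$. This is possible only if $\sigma=s$, $k=j_s$ and $k'=0$. That representation covers only $t>1-1/j_s\geq1/2$.

Thus $[0,1/2]$ must be covered by $e_{s'}$ alone. Its representation with $k=0$ covers only $t<s/e_{s'}<1/2$, so it must have another. That one has $k+k'\geq j_{s'}+1$, whence $(j_{s'}+1)s\leq j_{s'}s'$ and $j_{s'}\geq999$. All representations of $e_{s'}$ have $k+k'\geq j_{s'}$, so by \eqref{harmonic} they cover a measure at most $2/999+3\eps<1/2$. This is a contradiction.

\emph{Case 2: $f=1$.} Now $D=([n]\setminus\{s\})\cup\{js\}$ with $j\geq2$. If $s=n$, this is $A(n,j)$. Otherwise put $a:=n-s$ and $J:=\min(j,3)$, and recall that $ja<s/20$. We seek a real $\theta$ with
\[ \frac1{Ja}\leq\theta\leq\frac1{a+1}\qquad\mbox{and}\qquad s\theta\equiv\frac1J\pmod1. \]
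Unless $(a,j)=(1,2)$, the interval has length at least $1/6a\geq1/s$, so $\theta$ exists. If $(a,j)=(1,2)$ and $s$ is odd, take $\theta=1/2$. The only case left is $D=B(n)$. It therefore suffices to construct an $n$-colouring from $\theta$.

For $1\leq i\leq a$ let $H_i:=\{x:\{\theta x\}\in[(i-1)\theta,i\theta)\}$. These sets are disjoint. The gaps in each are $\lfloor1/\theta\rfloor$ or $\lceil1/\theta\rceil$, and so lie in $[a+1,3a]$. Their union $H$ contains every $x$ with $\{\theta x\}<1/J$, and so meets every set $\{x,x+s,\dots,x+(j-1)s\}$.

Let $\psi$ be the permutation of $\Z$ which sends each element of $H_i$ to the next element of $H_i$ and fixes all points outside $H$. Put $\pi(x):=\psi(x)+s$. Exactly $s+a=n$ integers satisfy $x\leq0<\pi(x)$, so $\pi$ has $n$ orbits. (This is the count of the balls in a juggling pattern \cite{begw}.) We use the orbits as colour classes.

The step $\pi(x)-x$ equals $s$ if $x\notin H$, and lies in $[n+1,s+3a]$ if $x\in H$. As $2s>n$, no orbit contains a difference from $[n]\setminus\{s\}$. A sum of more than $j$ consecutive steps exceeds $js$, and a sum of fewer than $j$ is at most $(j-1)(s+3a)<js$. A sum of exactly $j$ could equal $js$ only if $x,x+s,\dots,x+(j-1)s$ all avoided $H$, which is impossible. So the colouring is proper.\endproof

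This completes the proof of Theorem \ref{main}.

\section{Some remarks on small sets and on rotations}\label{sec-remarks}

Some lower bound on $n$ is needed in Theorem \ref{main}. For $n=4$, Barajas and Serra \cite{bs} found that equality in \eqref{greedy} holds for a two-parameter family of sets $\{a,b,a+b,a+2b\}$, as well as for the sets $\{1,2,3,4k\}$. Our proof of Proposition \ref{approx} uses compactness and gives no value for $n_0$. In particular it says nothing about Zhu's triangle conjecture for $5\leq n<n_0$.

If some real $\alpha$ satisfies $\|\alpha e\|\geq1/n$ for all $e\in D$, then $x\mapsto\lfloor n\{\alpha x\}\rfloor$ is a proper $n$-colouring. No such $\alpha$ exists for the tight instances of the lonely runner problem, many of which were constructed by Goddyn and Wong \cite{gw} by replacing elements of $[n]$ with multiples of themselves. Theorem \ref{main} shows that, for large $n$, these sets are nevertheless $n$-colourable unless they appear in Definition \ref{extremal}. This is why a colouring of a different kind was used in Case 2 above.

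\begin{thebibliography}{99}

\bibitem{aks} N.~Alon, M.~Krivelevich and B.~Sudakov, \emph{Coloring graphs with sparse neighborhoods}, J. Combin. Theory Ser. B \textbf{77} (1999), 73--82.

\bibitem{as} N.~Alon and J.~H.~Spencer, \emph{The probabilistic method}, 4th ed., Wiley, 2016.

\bibitem{bs} J.~Barajas and O.~Serra, \emph{Distance graphs with maximum chromatic number}, Discrete Math. \textbf{308} (2008), 1355--1365.

\bibitem{brooks} R.~L.~Brooks, \emph{On colouring the nodes of a network}, Proc. Cambridge Philos. Soc. \textbf{37} (1941), 194--197.

\bibitem{begw} J.~Buhler, D.~Eisenbud, R.~Graham and C.~Wright, \emph{Juggling drops and descents}, Amer. Math. Monthly \textbf{101} (1994), 507--519.

\bibitem{ckr} G.~Calinescu, H.~Karloff and Y.~Rabani, \emph{Approximation algorithms for the $0$-extension problem}, SIAM J. Comput. \textbf{34} (2004/05), 358--372.

\bibitem{cch} J.-J.~Chen, G.~J.~Chang and K.-C.~Huang, \emph{Integral distance graphs}, J. Graph Theory \textbf{25} (1997), 287--294.

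\bibitem{cf} D.~Conlon and J.~Fox, \emph{Graph removal lemmas}, in Surveys in combinatorics 2013, Cambridge University Press, 2013, 1--49.

\bibitem{ees} R.~B.~Eggleton, P.~Erd\H{o}s and D.~K.~Skilton, \emph{Colouring the real line}, J. Combin. Theory Ser. B \textbf{39} (1985), 86--100.

\bibitem{er} G.~Elekes and I.~Z.~Ruzsa, \emph{The structure of sets with few sums along a graph}, J. Combin. Theory Ser. A \textbf{113} (2006), 1476--1500.

\bibitem{gw} L.~Goddyn and E.~B.~Wong, \emph{Tight instances of the lonely runner}, Integers \textbf{6} (2006), A38.

\bibitem{gs} B.~Green and O.~Sisask, \emph{On the maximal number of $3$-term arithmetic progressions in subsets of $\Z/p\Z$}, Bull. Lond. Math. Soc. \textbf{40} (2008), 945--955.

\bibitem{ksv} D.~Kr\'al', O.~Serra and L.~Vena, \emph{A combinatorial proof of the removal lemma for groups}, J. Combin. Theory Ser. A \textbf{116} (2009), 971--978.

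\bibitem{kmms} M.~Krivelevich, T.~M\'esz\'aros, P.~Michaeli and C.~Shikhelman, \emph{Greedy maximal independent sets via local limits}, Random Structures Algorithms \textbf{64} (2024).

\bibitem{ls} V.~F.~Lev and P.~Y.~Smeliansky, \emph{On addition of two distinct sets of integers}, Acta Arith. \textbf{70} (1995), 85--91.

\bibitem{liu} D.~D.-F.~Liu, \emph{From rainbow to the lonely runner: a survey on coloring parameters of distance graphs}, Taiwanese J. Math. \textbf{12} (2008), 851--871.

\bibitem{lz} D.~D.-F.~Liu and X.~Zhu, \emph{Fractional chromatic number and circular chromatic number for distance graphs with large clique size}, J. Graph Theory \textbf{47} (2004), 129--146.

\bibitem{os} J.~Oravcov\'a and R.~Sot\'ak, \emph{On a problem concerning integer distance graphs}, arXiv:2401.12347.

\bibitem{tv} T.~Tao and V.~H.~Vu, \emph{Additive combinatorics}, Cambridge University Press, 2006.

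\bibitem{zhu} X.~Zhu, \emph{Circular chromatic number of distance graphs with distance sets of cardinality $3$}, J. Graph Theory \textbf{41} (2002), 195--207.

\end{thebibliography}

\end{document}
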